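\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Pic}{\mathrm{Pic}\,}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\pt}{[\mathrm{pt}]}

\begin{document}

\title[Independence of the Calabi--Yau condition]{Independence of the Calabi--Yau condition for toric Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Calabi--Yau condition for a toric Landau--Ginzburg model of a smooth Fano variety with a complex divisor does not follow from the period and toric conditions. This answers a question of Przyjalkowski. In every dimension greater than one we give a Laurent polynomial which satisfies the latter two conditions and has fibers of general type. For a del Pezzo surface we prove that the implication holds for all divisors if and only if the degree is at least four.
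\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry predicts that the Gromov--Witten invariants of a smooth Fano variety $X$ with a divisor $D\in \Pic(X)\otimes\CC$ are encoded in a pencil of Calabi--Yau varieties. In practice one looks for this pencil in the form of a Laurent polynomial $f$. Following~\cite{Prz13} and~\cite{Prz17}, one calls $f$ a \emph{toric Landau--Ginzburg model} if it has three properties. Its period is the regularized quantum period of $(X,D)$; its Newton polytope comes from a toric degeneration of $X$; and its family of fibers has a Calabi--Yau compactification.

The third property is the hardest to verify. It is proved for del Pezzo surfaces of degree at least three, and for Fano threefolds with $D=0$, in~\cite{Prz17}. For smooth well formed Fano weighted complete intersections the first two properties are established in~\cite{PSh26}, where the third is left open. The period alone cannot imply it, since a finite covering of the torus keeps the period and changes the fibers (cf.~\cite[\S6]{Prz13}). Such a covering also changes the degree of the toric variety, so one may hope that the toric condition excludes this phenomenon. Przyjalkowski asked in~\cite[\S4]{Prz17} whether the period and toric conditions together imply the Calabi--Yau condition. We show that they do not.

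\begin{theorem}\label{theorem:main}
For every $n\ge 2$ there are a smooth Fano variety $X$ of dimension $n$, a divisor $D\in\Pic(X)\otimes\CC$, and a Laurent polynomial $f$ satisfying the period and toric conditions for $(X,D)$, such that a general fiber of $f$ is of general type. The toric degeneration is a $\QQ$-Gorenstein degeneration to a Fano variety.
\end{theorem}

In particular, allowing singular Calabi--Yau compactifications does not restore the implication. For surfaces we find the exact range in which it holds.

\begin{theorem}\label{theorem:surfaces}
Let $S$ be a smooth del Pezzo surface of degree $d$.
\begin{itemize}
\item[(i)] If $d\ge 4$ or $D=0$, then every complex Laurent polynomial satisfying the period and toric conditions for $(S,D)$ has a log Calabi--Yau compactification.
\item[(ii)] If $d=3$, $2$, or $1$, then for a suitable $D$ there is a Laurent polynomial satisfying the period and toric conditions for $(S,D)$ whose general fiber has genus $2$, $3$, or $7$, respectively.
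\end{itemize}
\end{theorem}

The divisors in our examples are purely imaginary, and they twist the Gromov--Witten invariants by roots of unity. For $D=0$ and $n\ge3$ we do not decide whether the fibers have to be birational to Calabi--Yau varieties.

The examples come from cancellations in the twisted invariants. For instance, the del Pezzo surface of degree one with a suitable divisor has the same quantum period as $\PP^2$. On the mirror side this corresponds to an isogeny of rational elliptic surfaces. The positive part of Theorem~\ref{theorem:surfaces} is proved by showing that a general fiber covers an elliptic curve, and by bounding the degree of the covering. For maximally mutable polynomials the genus of the fibers and the monodromy at infinity were studied in~\cite{Tv18}; we make no assumption on the coefficients. A relation between the period and the area of the dual polygon is also used, for $\PP^2$, in~\cite[\S3.1]{LT26}.

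\medskip

Section~\ref{section:preliminaries} contains definitions and facts on toric degenerations of surfaces. In Section~\ref{section:periods} we compute the twisted quantum periods. In Section~\ref{section:examples} we prove Theorem~\ref{theorem:main} and Theorem~\ref{theorem:surfaces}(ii). In Section~\ref{section:compactifications} we prove Theorem~\ref{theorem:surfaces}(i) and state the questions that remain.

\medskip

{\bf Notation and conventions.}
We work over $\CC$, and toric varieties are normal. As in~\cite{Prz17}, a Fano variety is regarded as a member of its deformation family. For $d\le 7$ we write $S_d$ for a smooth del Pezzo surface of degree $d$, and $l,e_1,\ldots,e_{9-d}$ for the standard basis of its Picard group. We write $N(f)$ for the Newton polytope of $f$, $\vol$ for twice the Euclidean area, and $e(\cdot)$ for the topological Euler characteristic. We put $\varepsilon=\exp(2\pi i/3)$.

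\section{Preliminaries}\label{section:preliminaries}

\subsection{Toric Landau--Ginzburg models}
For a smooth Fano variety $X$ and $D\in\Pic(X)\otimes\CC$ put
$$
G^{X,D}(t)=1+\sum_{-K_X\cdot\beta\ge2}\langle\tau_{-K_X\cdot\beta-2}\pt\rangle_\beta\, e^{-D\cdot\beta}\,t^{-K_X\cdot\beta}=\sum_k a_kt^k,
$$
where the brackets are genus zero Gromov--Witten invariants. The regularized quantum period is $\widetilde I^{X,D}=\sum k!\,a_kt^k$. For a Laurent polynomial $f$ let $\phi[f]$ be its constant term, and put $I_f=\sum\phi[f^k]t^k$. For a toric variety $T$ let $F(T)$ be the convex hull of the primitive generators of the rays of its fan.

\begin{definition}[{\cite[\S2]{Prz17}}]
Let $f$ be a Laurent polynomial in $n=\dim X$ variables.
\begin{description}
\item[Period condition] $I_f=\widetilde I^{X,D}$.
\item[Toric condition] $X$ has a flat projective degeneration to a toric variety $T$ with $F(T)=N(f)$.
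\item[Calabi--Yau condition] The map $f\colon(\CC^*)^n\to\Aff^1$ extends to a proper map $Y\to\Aff^1$, where $Y\supset(\CC^*)^n$ is smooth and $K_Y\sim0$.
\end{description}
A \emph{log Calabi--Yau compactification} is an extension of $f$ to a map from a smooth complete variety to $\PP^1$ whose fiber over infinity is an anticanonical divisor.
\end{definition}

The Calabi--Yau condition implies, by adjunction, that a general fiber of $f$ has Kodaira dimension zero.

The series $G^{X,D}$ is multiplicative under products of pairs (see~\cite[\S E]{CCGK16}). The series $\sum\phi[f^k]t^k/k!$ is multiplicative under sums of polynomials in disjoint sets of variables. Hence if $f$ and $f'$ satisfy the period and toric conditions for two pairs, then $f(x)+f'(x')$ satisfies them for the product.

\subsection{Toric degenerations of surfaces}
Consider a two-dimensional cone. Let $\ell$ be the lattice length of the segment joining its primitive generators, and let $h$ be the lattice distance from this segment to the origin. The corresponding singularity is a \emph{T-singularity}, that is, it has a $\QQ$-Gorenstein smoothing, if and only if $h$ divides $\ell$. For a projective toric surface $T$ with T-singularities one has
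\begin{equation}\label{eq:Noether}
K_T^2=12-\sum \ell/h,
\end{equation}
where the sum is over the two-dimensional cones; see~\cite[Proposition 2.6]{HP10} and~\cite{AK14}.

\begin{lemma}\label{lemma:smoothing}
A projective toric surface $T$ with T-singularities and $1\le K_T^2=d\le7$ is a $\QQ$-Gorenstein degeneration of $S_d$.
\end{lemma}

\begin{proof}
Since $-K_T$ is big, there are no local-to-global obstructions to deformations of $T$, see~\cite[Proposition 3.1]{HP10}. So the versal $\QQ$-Gorenstein deformation has a smooth base, and its general fiber is a smooth rational surface with $K^2=d$. A general small deformation of such a surface is a blow up of $\PP^2$ in general points. It remains to use openness of versality.
\end{proof}

For a polygon $\Delta$ with the origin in its interior, let
$$
\nabla=\{u\mid\langle u,m\rangle\ge-1\text{ for all }m\in\Delta\}
$$
be the dual polygon.

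\begin{lemma}\label{lemma:volume}
Suppose that a del Pezzo surface of degree $d$ degenerates to a toric surface $T$ with $F(T)=\Delta$. Then $\vol\nabla\ge d$. If equality holds, then the sum of $\ell/h$ over the edges of $\Delta$ is $12-d$.
\end{lemma}

\begin{proof}
By~\cite[Theorems 3.5 and 3.9]{KSB88}, after a base change the degeneration can be replaced by a $\QQ$-Gorenstein one whose central fiber is a partial resolution $T'\to T$ with T-singularities. Thus $K_{T'}^2=d$.

Let $T_\Delta$ be the toric surface given by the cones over the faces of $\Delta$. It has $K^2_{T_\Delta}=\vol\nabla$, and there is a birational morphism $\pi\colon T'\to T_\Delta$. Write $K_{T'}=\pi^*K_{T_\Delta}+E$ with $E$ exceptional. Then $d=\vol\nabla+E^2\le\vol\nabla$. In the case of equality $\pi$ is crepant. So $T'$ is toric and is obtained by subdividing the edges of $\Delta$, and we apply~\eqref{eq:Noether} to $T'$.
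\end{proof}

\section{Twisted quantum periods of del Pezzo surfaces}\label{section:periods}

Let $S$ be a del Pezzo surface of degree $d$, and put $H=-K_S$. The divisor $D$ enters the period through the character $\chi(\beta)=e^{-D\cdot\beta}$ of $\Pic(S)$, and every character arises in this way. Let $N_\beta$ be the Gromov--Witten invariant counting rational curves of class $\beta$ through $H\cdot\beta-1$ points. Put
$$
s_k=\sum_{H\cdot\beta=k}N_\beta\,\chi(\beta).
$$
We call $\chi$ \emph{balanced} if the class $\sum_{H\cdot\beta=k}N_\beta\,\chi(\beta)\beta$ is a multiple of $H$ for $k=1,2$.

The numbers $N_\beta$ are invariant under the Weyl group of the root system in $H^\perp$. The reflection in a root $\alpha$ with $\chi(\alpha)=1$ preserves $\chi$. Hence $\chi$ is balanced whenever such roots span $H^\perp\otimes\QQ$.

\begin{lemma}\label{lemma:three numbers}
If $\chi$ is balanced, then $G^{S,D}$ depends only on the triple $(s_1/d,\ s_2,\ ds_3)$.
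\end{lemma}

\begin{proof}
For $k=1,2$ the class in the definition above equals $(ks_k/d)H$. Put $P=d\pt$. By the divisor axiom, the small quantum product twisted by $\chi$ satisfies
$$
H\circ1=H,\qquad H\circ H=P+\frac{s_1}{d}tH+4s_2t^2,\qquad H\circ P=4s_2t^2H+3ds_3t^3.
$$
For $a\in H^*(S,\CC)$ consider the power series
$$
G_a=\int_Sa\cdot\pt+\sum_{\beta\ne0,\ j\ge0}\langle a,\tau_j\pt\rangle_\beta\,\chi(\beta)\,t^{H\cdot\beta}.
$$
The string equation gives $G_1=G^{S,D}$, and the quantum differential equation reads $t\,dG_a/dt=G_{H\circ a}$, see~\cite[\S10.2]{CK99}. So $(G_1,G_H,G_P)$ solves a linear system whose coefficients depend only on the triple, and it equals $(1,0,0)$ at $t=0$. The matrix of the system is nilpotent at $t=0$, so such a power series solution is unique.
\end{proof}

The trivial characters on $\PP^2$ and $\PP^1\times\PP^1$ are balanced. Their triples are $(0,0,9)$ and $(0,2,0)$.

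\begin{proposition}\label{proposition:periods}
There are divisors $D_d$ on $S_d$, $d=1,2,3$, such that
$$
\widetilde I^{S_1,D_1}=\widetilde I^{S_3,D_3}=\widetilde I^{\PP^2,0}=\sum_k\frac{(3k)!}{k!^3}t^{3k},
$$
$$
\widetilde I^{S_2,D_2}=\widetilde I^{\PP^1\times\PP^1,0}=\sum_k\binom{2k}{k}^2t^{2k}.
$$
\end{proposition}

\begin{proof}
We use the values of $N_\beta$ for $H\cdot\beta\le3$ found in~\cite{GP98}; see also~\cite[\S3]{BM04}. In particular, $N_\beta=0$ for classes of negative arithmetic genus, and $N_H=12$.

\emph{Degree three.} Put $\chi(\beta)=\varepsilon^{\beta\cdot(e_1+e_2+e_3-e_4-e_5-e_6)}$, so that $\chi(H)=1$. The roots with $\chi=1$ form a subsystem $3A_2\subset E_6$, and thus $\chi$ is balanced. Each of the values $1,\varepsilon,\varepsilon^2$ is taken on nine of the $27$ lines, so $s_1=0$. The classes of conics are $H-L$, where $L$ is a line, so $s_2=0$. In degree three the contributing classes are $H$ and the $72$ classes $H+\alpha$, where $\alpha$ is a root and $N_{H+\alpha}=1$. Therefore
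$$
s_3=12+18+27\varepsilon+27\varepsilon^2=3,
$$
and the triple is $(0,0,9)$.

\emph{Degree two.} Put $\chi(\beta)=(-1)^{\beta\cdot l}$, so that $\chi(H)=-1$. The roots with $\chi=1$ form a subsystem $A_7\subset E_7$, and thus $\chi$ is balanced. The Geiser involution sends a class $\beta$ of degree $k$ to $kH-\beta$, and so it multiplies $\chi(\beta)$ by $(-1)^k$. Hence $s_1=s_3=0$. In degree two the contributing classes are $H$ and the $126$ classes of conics $H+\alpha$. Therefore $s_2=-(12+56-70)=2$, and the triple is $(0,2,0)$.

\emph{Degree one.} Write classes as $kH+\alpha$ with $\alpha\in H^\perp$. Identify $H^\perp$ with the positive definite lattice $E_8$ by changing the sign of the form, and put $m=(\alpha,\alpha)/2$. The numbers $N_{kH+\alpha}$ are given by the table
$$
\begin{array}{c|ccccc}
 & m=0&m=1&m=2&m=3&m=4\\ \hline
k=1&12&1&0&0&0\\
k=2&90&12&1&0&0\\
k=3&2880&576&96&12&1
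\end{array}
$$
with one exception: $N_{3H+\alpha}=0$ if $\alpha$ is twice a root. They vanish for $m>4$.

Choose a sublattice $A_2^{\oplus4}\subset E_8$ and a root $\rho_j$ in each summand. Put $\rho=\rho_1+\ldots+\rho_4$ and $\chi(kH+\alpha)=\varepsilon^{(\rho,\alpha)}$. A rotation of order three of the $j$-th summand preserves each coset of $A_2$ in $A_2^*$. It preserves the function $\varepsilon^{(\rho_j,\cdot)}$ on $A_2$, and multiplies it by $\varepsilon^{\pm1}$ on the other two cosets. So the sum of this function over the vectors of a given length in a nontrivial coset is zero.

Every nontrivial coset of $A_2^{\oplus4}$ in $E_8$ is a product of four cosets of $A_2$, three of which are nontrivial. Hence it contributes neither to $\sum\chi(\alpha)q^m$ nor to $\sum\chi(\alpha)q^m\alpha$. The trivial coset does not contribute to the second sum, by invariance under the rotations. Thus $\chi$ is balanced, and
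\begin{align*}
\sum_{\alpha\in E_8}\chi(\alpha)q^m&=(1-3q+6q^3-3q^4+\ldots)^4\\
&=1-12q+54q^2-84q^3-147q^4+\ldots.
\end{align*}
The doubled roots contribute $-12$ to the coefficient at $q^4$, so the other vectors contribute $-135$. We get
\begin{gather*}
s_1=12-12=0,\qquad s_2=90-12\cdot12+54=0,\\
s_3=2880-576\cdot12+96\cdot54-12\cdot84-135=9.
\end{gather*}
The triple is $(0,0,9)$.

In all three cases the assertion follows from Lemma~\ref{lemma:three numbers}.
\end{proof}

\section{Laurent polynomials with fibers of general type}\label{section:examples}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}(ii)]
We use the divisors from Proposition~\ref{proposition:periods}.

\emph{Degree one.} Put
$$
g_1=\frac{1}{x^4y}+\frac{x^5}{y}+\frac{y^2}{x}.
$$
The only relation among the three exponents is that their sum is zero. So $I_{g_1}=\widetilde I^{\PP^2,0}=\widetilde I^{S_1,D_1}$. The vertices of $N(g_1)$ are primitive, and its edges have $(\ell,h)=(9,1),(3,3),(3,3)$. By~\eqref{eq:Noether} and Lemma~\ref{lemma:smoothing}, the corresponding toric del Pezzo surface is a $\QQ$-Gorenstein degeneration of $S_1$. It belongs to the list in~\cite{HP10}.

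For general $\lambda$ the polynomial $g_1-\lambda$ is nondegenerate with respect to its Newton polygon. So the genus of the fiber is the number of interior lattice points (see~\cite{Kh78}). These points are $(a,0)$ for $|a|\le2$, $(-1,1)$, and $(0,1)$, and the genus is $7$.

\emph{Degree two.} Put
$$
g_2=\left(x^2+\frac1{x^2}\right)\left(y+\frac1y\right).
$$
Then $I_{g_2}=\sum\binom{2k}{k}^2t^{2k}=\widetilde I^{S_2,D_2}$. The polygon $N(g_2)$ has primitive vertices, two edges with $(\ell,h)=(4,1)$, and two edges with $(\ell,h)=(2,2)$. So it gives a degeneration of $S_2$. A general fiber is nondegenerate and has genus $3$.

\emph{Degree three.} Start with
$$
p(x,y)=\frac1y+\frac{(x+y^3)^2}{xy}.
$$
The part of the $k$-th power of the second summand that does not involve $x$ is $\binom{2k}{k}y^{2k}$. Hence $I_p=\sum\binom{3k}{k}\binom{2k}{k}t^{3k}=\widetilde I^{S_3,D_3}$. Put
$$
g_3=p\bigl(-x^2,(1+x)y\bigr)=\frac{1-x}{y}+2(1+x)^2y^2-\frac{(1+x)^5y^5}{x^2}.
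$$
The substitutions $x\mapsto-x^2$ and $y\mapsto(1+x)y$ preserve constant terms, so $I_{g_3}=I_p$.

The polygon $N(g_3)$ has vertices $(0,-1)$, $(1,-1)$, $(3,5)$, $(-2,5)$. It equals $F(T)$ for the toric surface $T$ with rays
$$
(0,-1),\ (1,-1),\ (1,0),\ (1,1),\ (2,3),\ (3,5),\ (1,2),\ (-2,5),\ (-1,2).
$$
The cone spanned by $(1,2)$ and $(-2,5)$ has $(\ell,h)=(3,3)$, and the other eight cones are smooth. So $K_T^2=3$, and $T$ is a degeneration of $S_3$ by Lemma~\ref{lemma:smoothing}.

It remains to find the genus. In terms of $z=x+y^3$ the curve $p=\lambda$ is $z^2+(z-y^3)(1-\lambda y)=0$. Its discriminant in $z$ is $(1-\lambda y)(1-\lambda y+4y^3)$, so it has genus one. The function field of the curve $g_3=\lambda$ is obtained by adjoining a square root of $-x=z^2/(1-\lambda y)$, that is, by adjoining $r=\sqrt{1-\lambda y}$. This gives the curve
$$
s^2=r^2+4\lambda^{-3}(1-r^2)^3,
$$
which has genus $2$ for general $\lambda$.
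\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $n=2m$ let $X=S_1^m$, let $D$ be the sum of the pullbacks of $D_1$, and put
$$
f=g_1(x_1,y_1)+\ldots+g_1(x_m,y_m).
$$
For $n=2m+1$ multiply $X$ by $\PP^1$ and add $z+1/z$ to $f$. The period and toric conditions hold by multiplicativity, and the degeneration is a product of $\QQ$-Gorenstein degenerations to Fano varieties.

The polytope $N(f)$ is a free sum of simplices, so it is simplicial, and $f$ is supported at its vertices. Hence $f-\lambda$ is nondegenerate for general $\lambda$. By~\cite{Kh78}, the canonical linear system of a smooth compactification of $\{f=\lambda\}$ is spanned by the monomials corresponding to interior lattice points of $N(f)$. These include $1$ and all $x_j,y_j$. So the canonical map has degree at most two onto its image, and the fiber is of general type.
\end{proof}

Proposition~\ref{proposition:periods} also shows that the three conditions together do not determine the degree of a Fano variety.

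\begin{example}
Consider the polynomial
$$
p\bigl(x,(1+x)y\bigr)=\frac1y+2(1+x)^2y^2+\frac{(1+x)^5y^5}{x}.
$$
It has the period of $\PP^2$ and fibers of genus one, so it satisfies the Calabi--Yau condition by Lemma~\ref{lemma:elliptic} below. Its Newton polygon is the fan polygon of the degeneration $\PP(1,4,25)$ of $\PP^2$. It is also the fan polygon of the smooth toric surface with rays
$$
(0,-1),\ (1,1),\ (4,5),\ (3,4),\ (2,3),\ (1,2),\ (1,3),\ (0,1),\ (-1,5),
$$
and of the smooth surface obtained by adding the rays $(1,4)$ and $(1,5)$. These surfaces have $K^2=3$ and $K^2=1$. So the same polynomial is a toric Landau--Ginzburg model for $(\PP^2,0)$, $(S_3,D_3)$, and $(S_1,D_1)$.
\end{example}

\section{Calabi--Yau compactifications in dimension two}\label{section:compactifications}

In this section $f$ is a Laurent polynomial in two variables such that $\Delta=N(f)$ has primitive vertices and contains the origin in its interior. The toric condition implies both properties.

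Let $Z_0$ be a smooth toric surface whose fan refines the normal fan of $\Delta$. Let $u_i$ be the generators of its rays in cyclic order, and let $W_i$ be the boundary curves. The function $f$ has a pole of order $h_i=-\min_\Delta u_i>0$ along $W_i$. The numbers $-h_i,-h_{i+1}$ are the coordinates of a vertex of $\Delta$ in a lattice basis, so they are coprime.

The base points of the pencil of fibers are smooth points of the boundary. Resolving them we get a morphism $f\colon Z\to\PP^1$. Its fiber $Z_\infty$ has simple normal crossing support. It consists of the wheel $\bigcup W_i$ with trees of rational curves attached; it is connected because a connected component of a fiber cannot be exceptional. Since the $h_i$ have no common factor, a general fiber $C=C_\lambda$ is connected as well.

Put $\omega=dx\wedge dy/(xy)$. On $Z$ this form has poles only along the wheel. So the residue $\eta$ of $\omega/(\lambda-f)$ is a holomorphic form on $C$. For large $|\lambda|$ the part of $C$ near $W_i\cap W_{i+1}$ is a single annulus; let $\gamma_i$ be its core circle. Then, for a suitable orientation,
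\begin{equation}\label{eq:period}
\frac1{2\pi i}\int_{\gamma_i}\eta=\frac1{(2\pi i)^2}\int_{|x|=|y|=1}\frac{\omega}{\lambda-f}=\lambda^{-1}I_f(\lambda^{-1}).
\end{equation}
To see the first equality, move the compact torus close to the node and take the residue in one of the two toric coordinates.

Let $M$ be the monodromy of $H_1(C,\QQ)$ around infinity, and let $U$ be its generalized eigenspace for the eigenvalue $1$.

\begin{lemma}\label{lemma:monodromy}
All $\gamma_i$ have the same class $\gamma\in H_1(C,\ZZ)$. This class is primitive and spans $\ker(M-1)$. One has $\dim U=2$, and
$$
(M-1)\xi=\pm(\vol\nabla)(\xi\cdot\gamma)\gamma\qquad\text{for }\xi\in U.
$$
\end{lemma}

\begin{proof}
By the local invariant cycle theorem, $\dim\ker(M-1)\le b_1(Z_\infty)=1$. The classes $\gamma_i$ are invariant and have the same nonzero period by~\eqref{eq:period}. So they coincide and span the kernel. A nonzero class of a simple closed curve is primitive. The space $U$ is symplectic and the Jordan blocks of $M$ have size at most two, so $\dim U=2$.

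Let $k$ be divisible by all multiplicities of $Z_\infty$. Then $M^k$ is a product of Dehn twists. A node with multiplicities $a,b$ gives $c=\gcd(a,b)$ circles, each twisted $kc/(ab)$ times. A node that is not a node of the wheel disconnects $Z_\infty$. The circles over it are permuted cyclically by $M$, and their sum is homologous to zero. So $M$ does not have the eigenvalue $1$ on their span, and this span is orthogonal to $U$. Hence for $\xi\in U$ we have
$$
k(M-1)\xi=(M^k-1)\xi=\pm\sum_i\frac{k}{h_ih_{i+1}}(\xi\cdot\gamma)\gamma.
$$
Finally, $\nabla$ is the union of the triangles with vertices $0$, $u_i/h_i$, $u_{i+1}/h_{i+1}$, so $\sum1/(h_ih_{i+1})=\vol\nabla$.
\end{proof}

Let $\Lambda\subset H_1(C,\ZZ)$ be the subgroup generated by the orbit of $\gamma$ under the full monodromy group, and put $V=\Lambda\otimes\QQ$.

\begin{lemma}\label{lemma:lattice}
The space $V$ underlies a subvariation of Hodge structure. Integration of $\eta/(2\pi i)$ identifies $\Lambda$ with the group generated by the branches of $\lambda^{-1}I_f(\lambda^{-1})$.
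\end{lemma}

\begin{proof}
By~\cite[\S4.2]{De71}, the representation $H_1(C,\CC)$ is semisimple, and its isotypic components are compatible with the Hodge decomposition. Since $\ker(M-1)$ is a line, exactly one irreducible summand has a nonzero $M$-invariant vector. This summand contains $\gamma$, so it equals $V\otimes\CC$, and it is an isotypic component. Integration of $\eta$ commutes with monodromy and is nonzero on this irreducible summand. So it is injective there.
\end{proof}

Suppose that $\Lambda$ has rank two, and choose a basis $\gamma,\delta$. The intersection form is nondegenerate on the Hodge substructure $V$, so $V=U$. Write $M\delta=\delta\pm w\gamma$ with $w>0$, and put $\kappa=|\gamma\cdot\delta|$. By Lemma~\ref{lemma:lattice}, the rank of $\Lambda$ and the number $w$ depend only on $I_f$. By Lemma~\ref{lemma:monodromy},
\begin{equation}\label{eq:width}
w=\kappa\cdot\vol\nabla.
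\end{equation}

Let $E$ be the quotient of the Jacobian of $C$ by the abelian subvariety corresponding to $V^\perp$. It is an elliptic curve, and the pullback of $H^1(E,\ZZ)$ to $C$ is Poincar\'e dual to $V\cap H_1(C,\ZZ)$. The degree of $C\to E$ is the absolute value of the cup product of the two elements of a basis of this pullback. Hence
\begin{equation}\label{eq:degree}
\deg(C\to E)=\kappa\big/[V\cap H_1(C,\ZZ):\Lambda].
\end{equation}

\begin{lemma}\label{lemma:width}
Let $f$ satisfy the period condition for a del Pezzo surface of degree $d$ with a divisor $D$, where $d\ge4$ or $D=0$. Then $\Lambda$ has rank two, and either $w=d$, or $d=4$ and $w=8$.
\end{lemma}

\begin{proof}
Let $d\ge4$. By~\cite[\S3]{Prz17}, the pair has a toric Landau--Ginzburg model whose Newton polygon is reflexive with $\vol\nabla=d$, and which compactifies to a rational elliptic surface. Since the assertion depends only on $I_f$, we may take $f$ to be this model. Then $\Lambda$ has rank two, and $d$ divides $w$ by~\eqref{eq:width}.

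The lattice $\Lambda$ defines an isogenous elliptic surface with a section and with a fiber of type $I_w$. In characteristic zero an isogeny is \'etale on N\'eron models, so it preserves the degree of the Hodge bundle. Hence the new surface is rational too. Its Picard rank is $10$, so $w\le9$. This proves the lemma for $d\ge4$.

Let $D=0$ and $d=3,2,1$. After an affine change of $\lambda$, the function~\eqref{eq:period} is a multiple of $\lambda^{-1}{}_2F_1(a,1-a;1;\lambda^{-1})$, where $a=\frac13,\frac14,\frac16$, respectively; see~\cite[\S G]{CCGK16}. Its monodromy is irreducible of rank two. It is generated by $M$ and a unipotent operator $M'$ with
$$
\operatorname{tr}(MM')=2\cos2\pi a=2-d.
$$
Put $\delta=M'\gamma-\gamma$. Then $M'\delta=\delta$, and the value of the trace gives $M\delta=\delta-d\gamma$. So $\Lambda=\ZZ\gamma+\ZZ\delta$ and $w=d$.
\end{proof}

\begin{lemma}\label{lemma:elliptic}
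Let $Z\dashrightarrow Y$ be a dominant map over $\PP^1$ to a smooth relatively minimal genus one fibration. Suppose that $\omega$ is the pullback of a form $\omega_Y$. Then the fiber $Y_\infty$ is of type $I_b$ with $b>0$, one has $\operatorname{div}\omega_Y=-Y_\infty$, and no curve in $(\CC^*)^2$ is contracted. In particular, if $C$ has genus one, then $f$ has a log Calabi--Yau compactification.
\end{lemma}

\begin{proof}
The form $\omega_Y$ is regular over $\Aff^1$ and has at most simple poles, because the same holds for $\omega$ on any blow up of $Z$. It induces a nonzero holomorphic form on a general fiber, so its divisor is vertical. As $Y$ is relatively minimal, this divisor is a rational combination of fibers.

Every finite fiber of $f$ contains a curve in the torus, and $\omega$ does not vanish there. So $\omega_Y$ has no zeros over $\Aff^1$. The pullback of a regular two-form vanishes along contracted curves, so no curve in the torus is contracted.

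The first homology of a general fiber of $Y$ is an $M$-invariant direct summand of $H_1(C,\QQ)$. The image of $\gamma$ in it is nonzero, so it is isomorphic to $U$. Thus $Y_\infty$ is a multiple of a fiber of type $I_b$ with $b>0$. The multiplicity divides all $h_i$, so it equals one. The surface $Y$ is rational, so $\omega_Y$ has a pole. Hence $\operatorname{div}\omega_Y=-Y_\infty$.

If $C$ has genus one, take for $Y$ the relatively minimal model of $Z$. The morphism $(\CC^*)^2\to Y$ is birational and quasi-finite, so it is an open embedding.
\end{proof}

The next lemma deals with the exceptional case of Lemma~\ref{lemma:width}.

\begin{lemma}\label{lemma:double}
Suppose that $\Lambda$ has rank two, $\kappa=2$, $w=8$, and the sum of $\ell/h$ over the edges of $\Delta$ is $8$. Then $C$ has genus one.
\end{lemma}

\begin{proof}
Assume the contrary. By~\eqref{eq:degree}, the lattice $\Lambda$ is saturated and $C\to E$ is a ramified double covering. The covering involutions define a birational involution $\sigma$ of $Z$ over $\PP^1$. A two-form that is regular over $\Aff^1$ and has logarithmic poles over infinity is a multiple of $\omega$, so $\sigma^*\omega=\pm\omega$. Since $\sigma$ fixes $\gamma$, the sign is plus.

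Apply Lemma~\ref{lemma:elliptic} to the relatively minimal model $Y$ of $Z/\sigma$. The fiber $Y_\infty$ has type $I_8$, so $e(Y\setminus Y_\infty)=4$.

Let $Y'\to Y$ be a sequence of blow ups of nodes of the wheel over infinity, and let $W'\in|-K_{Y'}|$ be the resulting wheel. Such blow ups can extract any divisor along which $\omega_Y$ has a pole. So we can assume that every $W_i$ dominates a component of $W'$. Let $\overline Z\to Y'$ be the normalization of $Y'$ in $\CC(Z)$, and let $B$ be the union of the branch curves that do not lie in $W'$.

Every curve on $Z_0$ has a strict transform on $\overline Z$, so the birational map $\overline Z\dashrightarrow Z_0$ is a morphism. The form $\omega$ vanishes along the preimage of $B$. Hence this preimage is contracted, and $B$ is negative definite. By adjunction, the horizontal components of $B$ are $(-1)$-curves meeting $W'$ transversally at one point, and the vertical ones are $(-2)$-curves. Let there be $r$ horizontal and $v$ vertical components; by assumption $r>0$.

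Negative definiteness implies that $B$ has simple normal crossings, that its dual graph is a forest, and that each tree contains at most one $(-1)$-curve. So the number $k$ of nodes of $B$ is at most $v$. The singular points of $\overline Z$ are points of type $A_1$ over the nodes of the branch divisor. Let $\widetilde Z$ be the minimal resolution of $\overline Z$, and let $\widetilde Z^\circ$ be its part over $\Aff^1$. Then
\begin{equation}\label{eq:upper}
e(\widetilde Z^\circ)=2\cdot4-(r+2v-k)+k\le8-r.
\end{equation}

Now we bound the same number from below. Replace $Z_0$ by the largest toric blow up of it dominated by $\widetilde Z$. The fiber of $\widetilde Z$ over infinity consists of the wheel $\bigcup W_i$ and of $r'\le r$ disjoint $(-2)$-curves lying over points of $B\cap W'$. Suppose that $r_i$ of them meet $W_i$; their multiplicity in the fiber is $h_i/2$.

Comparing Euler characteristics, we see that $\widetilde Z\to Z_0$ is a composition of $e(\widetilde Z^\circ)+r'$ blow ups. None of them is centered at a node of the wheel, so each lowers $\sum W_i^2$ by at most one.

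Let $\ell_i\ge0$ be the lattice length of the face of $\Delta$ on which $u_i$ is minimal. Intersecting $W_i$ with the polar divisor of $f$ on the two surfaces gives
\begin{align*}
h_i(W_i^2)_{Z_0}+h_{i-1}+h_{i+1}&=\ell_i,\\
h_i(W_i^2)_{\widetilde Z}+h_{i-1}+h_{i+1}+r_ih_i/2&=0.
\end{align*}
So $\sum W_i^2$ drops by $\sum(\ell_i/h_i+r_i/2)=8+r'/2$. Therefore
$$
e(\widetilde Z^\circ)\ge8-r'/2\ge8-r/2.
$$
Since $r>0$, this contradicts~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}(i)]
By Lemma~\ref{lemma:volume} we have $\vol\nabla\ge d$. So Lemma~\ref{lemma:width} and~\eqref{eq:width} leave two cases. In the first case $\kappa=1$, and $C$ has genus one by~\eqref{eq:degree}. In the second case $\kappa=2$, $w=8$, and $\vol\nabla=d=4$. Then the sum of $\ell/h$ over the edges of $\Delta$ is $8$ by Lemma~\ref{lemma:volume}, and $C$ has genus one by Lemma~\ref{lemma:double}. In both cases Lemma~\ref{lemma:elliptic} gives a log Calabi--Yau compactification.
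\end{proof}

The toric surfaces used for $g_1$ and $g_2$ are del Pezzo surfaces, while the one used for $g_3$ is not.

\begin{question}
Does the implication hold for the cubic surface and all divisors if the toric condition allows only $\QQ$-Gorenstein degenerations to del Pezzo surfaces?
\end{question}

Our examples need a pair $(X,D)$ that has the quantum period of a Fano variety of larger degree. By Lemma~\ref{lemma:width}, this does not happen for surfaces with $D=0$.

\begin{question}
Let $\dim X\ge3$, and let $f$ satisfy the period and toric conditions for $(X,0)$. Does a general fiber of $f$ have Kodaira dimension zero?
\end{question}

\end{document}
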